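\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}\ }

\title{A short proof of spectral rigidity\\ for jointly integrable Anosov diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gogolev and Shi proved that if the strong stable and unstable bundles of a
center bunched irreducible $C^2$ Anosov diffeomorphism of a torus are jointly
integrable, then its weak stable bundle has the same finest dominated splitting
and the same Lyapunov exponents as the linear model. We give a short proof,
based on Taylor's formula, the Arzel\`a--Ascoli theorem and one convolution.
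The proof needs no bunching and works in class $C^{1+\alpha}$.
\end{abstract}

\section{Introduction}

Let $f$ be an Anosov diffeomorphism of $\T^d$ with linear part
$A\in GL(d,\Z)$, and let $\R^d=L^s\oplus L^u$ be the hyperbolic splitting of
$A$. We call $f$ \emph{irreducible} if the characteristic polynomial of $A$ is
irreducible over $\mathbb Q$. We assume that $f$ is \emph{absolutely partially
hyperbolic}: there is a continuous invariant splitting
$T\T^d=E^{ss}\oplus E^{ws}\oplus E^u$ into nonzero bundles such that, for some
Riemannian metric, some $\mu\in(0,1)$ and all $x$,
\begin{equation}\label{ph}
\|Df|_{E^{ss}(x)}\|<\mu<m(Df|_{E^{ws}(x)})\le\|Df|_{E^{ws}(x)}\|<1<m(Df|_{E^u(x)}).
\end{equation}
Here $m(L)=\|L^{-1}\|^{-1}$. Write $E^s=E^{ss}\oplus E^{ws}$.

\begin{theorem}\label{main}
Let $f$ be an irreducible $C^{1+\alpha}$ Anosov diffeomorphism of $\T^d$,
$0<\alpha<1$, satisfying \eqref{ph}. Suppose that $E^{ss}\oplus E^u$ is tangent
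to a foliation.
\begin{enumerate}
\item[(a)] There is an $A$-invariant splitting $L^s=L^{ss}\oplus L^{ws}$ with
the dimensions of $E^{ss}\oplus E^{ws}$. The eigenvalues of $A$ have modulus
less than $\mu$ on $L^{ss}$ and greater than $\mu$ on $L^{ws}$.
\item[(b)] Decompose $L^{ws}=L^{ws}_1\oplus\dots\oplus L^{ws}_k$ according to
the moduli $\beta_1<\dots<\beta_k$ of the eigenvalues. There are a continuous
invariant splitting $E^{ws}=E^{ws}_1\oplus\dots\oplus E^{ws}_k$ with
$\dim E^{ws}_i=\dim L^{ws}_i$ and a constant $C$ such that
\[
C^{-1}n^{-d}\beta_i^n\le\|Df^ne\|\le Cn^d\beta_i^n
\qquad\text{for all $n\ge1$ and all unit vectors }e\in E^{ws}_i.
\]
In particular, the splitting is dominated, and for every ergodic measure all
Lyapunov exponents along $E^{ws}_i$ equal $\log\beta_i$.
\end{enumerate}
\end{theorem}

\paragraph{Previous results.}
On $\T^3$ this is due to Gan and Shi \cite{GaS}. Gogolev and Shi proved (a) in
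\cite[Theorem 1.1]{GoS}. Part (b) is their main theorem
\cite[Theorem 1.2]{GoS}, proved for $C^2$ diffeomorphisms under the center
bunching condition
\[
\|Df|_{E^{ws}(x)}\|<m(Df|_{E^{ws}(x)})\,m(Df|_{E^u(x)}).
\]
Kalinin and Sadovskaya \cite{KS} used nonstationary normal forms to prove
smoothness of the conjugacy along the weak stable foliation when $f$ is
sufficiently smooth and $C^1$-close to $A$. Their global version keeps the
bunching condition and takes the theorem of \cite{GoS} as an input. The global
results of DeWitt and Gogolev \cite{DG} and of Wang \cite{W} start from
hypotheses on periodic data, whereas here the periodic exponents are part of the
conclusion. To my knowledge, \cite{GoS} contains the only earlier proof of the
global theorem.

\paragraph{What is new.}
The main contribution is the proof. The argument in \cite{GoS} compares periodic
orbits three times: to make the smallest exponent constant, to linearize its
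Pesin foliation, and to separate it from the next exponent. It relies on
Diophantine discrepancy estimates, $C^{1+\text{H\"older}}$ regularity of
holonomies, Brin's coherence theorem and periodic approximation of Lyapunov
exponents. We use none of these, and no normal forms or Liv\v sic theory. The
only dynamical inputs are the Franks--Manning theorem and the stable manifold
theorem. As a by-product, bunching is removed and $C^2$ is weakened to
$C^{1+\alpha}$. We do not treat the separate results of \cite{GoS} on
$E^{ss}\oplus E^{uu}$.

The idea is as follows. Restrict a coordinate of $f^n$ to a stable leaf, rescale
it, and pass to a limit. This gives a nonconstant differentiable function that
is constant on strong stable leaves. In the coordinates of the linear model
these leaves are affine and dense, so all translates of the function are equally
regular. We may therefore mollify it \emph{in the linear coordinates}. The
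result is differentiable in both coordinate systems, which forces a component of
the conjugacy to be differentiable. We restrict to the level sets of that
component and repeat.

Lemma~\ref{linear} below is due to \cite{GoS} and is reproved here. Density of
strong leaves is also the source of regularity in \cite{KS}. Taking the common
kernel of the differentials of a space of functions is borrowed from the
matching functions of Gogolev and Rodriguez Hertz \cite{GRH}. The rescaled limit
is modeled on the classical Koenigs linearization.

\section{Preliminaries}

We work on $\R^d$. By the Franks--Manning theorem \cite{F,M}, $A$ is hyperbolic,
and there are a lift $F$ of $f$ and a homeomorphism $H$ of $\R^d$ such that
$HF=AH$ and $H-\mathrm{id}$ is $\Z^d$-periodic. Put $G=H^{-1}$. Both $H$ and $G$
are uniformly continuous.

We use the following facts from stable manifold theory \cite{HPS}. The bundles
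$E^{ss},E^s,E^u$ are tangent to invariant foliations $W^{ss},W^s,W^u$, and a
$C^1$ curve tangent to one of these bundles stays in one leaf. Local stable
manifolds are uniformly $C^{1+\alpha}$ (we are free to decrease $\alpha$), and
the local stable manifold of $x$ contains every point whose forward orbit stays
close enough to that of $x$. Finally, $x'\in W^{ss}(x)$ if and only if
$|F^nx-F^nx'|=O(\mu^n)$. The conjugacy gives $W^s(Gy)=G(y+L^s)$ and
$W^u(Gy)=G(y+L^u)$.

Irreducibility has two consequences. First, $V+\Z^d$ is dense for every nonzero
$A$-invariant subspace $V$, because the closure of $V$ in $\T^d$ is an invariant
subtorus. Second, $A$ has simple eigenvalues, so we can fix a Euclidean norm
$|\cdot|$ for which $A$ is normal. Then $A$ contracts $L^s$. Moreover, $A/\beta$
is an isometry on any invariant subspace, or quotient of such, on which all
eigenvalues have modulus $\beta$.

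By compactness there are $\mu_0<\mu<\mu_1$ such that \eqref{ph} also holds with
$\mu_0$ or $\mu_1$ in place of $\mu$. Let $d_{ss}$ denote distance along
$W^{ss}$. Constants $C$ may change from line to line.

\begin{lemma}\label{linear}
There is an $A$-invariant subspace $V\subset L^s$ with $\dim V=\dim E^{ss}$ such
that, for all $y\in\R^d$ and $v\in V$,
\[
W^{ss}(Gy)=G(y+V),\qquad d_{ss}\big(Gy,G(y+v)\big)\le C(1+|v|).
\]
All eigenvalues of $A|_V$ have modulus less than $\mu$.
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{proper}
x'\in W^{ss}(x),\quad |Hx-Hx'|\le R\quad\Longrightarrow\quad d_{ss}(x,x')\le C(R).
\end{equation}
Let $b=\sup\|DF^{-1}\|$. Choose $\delta>0$ so that leaf distances up to
$b\delta$ are at most twice the corresponding Euclidean distances. Since
$Hx-Hx'\in L^s$, there is $N=N(R)$ with $|F^nx-F^nx'|\le\delta/2$ for $n\ge N$.
The numbers $d_n=d_{ss}(F^nx,F^nx')$ tend to $0$ and satisfy $d_n\le bd_{n+1}$.
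Downward induction gives $d_n\le\delta$ for all $n\ge N$, so $d_0\le b^N\delta$.
This proves \eqref{proper}. It follows that the relation $x'\in W^{ss}(x)$ is
closed in $\R^d\times\R^d$.

Let $\mathcal F$ be the foliation tangent to $E^{ss}\oplus E^u$. Its leaves are
saturated by $W^u$ and by $W^{ss}$. (Indeed, write a local unstable leaf as a
graph over $E^u(x)$. By Peano's theorem, short radial segments lift to curves in
$\mathcal F(x)$ tangent to $E^u$, and these curves sweep out the graph. The same
applies to $E^{ss}$.)

Set $V_y=H(W^{ss}(Gy))-y\subset L^s$. Let $v\in V_y$ and $z\in L^u$, and join
$0$ to $v$ by a path $v_t$ in $V_y$. The path $G(y+z+v_t)$ lies in
$\mathcal F(Gy)\cap W^s(G(y+z))$. This transverse intersection is tangent to
$E^{ss}$, so it lies in countably many leaves of $W^{ss}$. A path contained in
countably many leaves lies in a single leaf, as one sees in a foliation chart.
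Hence $v\in V_{y+z}$.

Thus for each $v$ the closed set $\{y:v\in V_y\}$ is invariant under the dense
group $L^u+\Z^d$. So $V_y=V$ is independent of $y$. The sets $y+V$ are the
classes of an equivalence relation, so $V$ is a subgroup. Being closed and
connected, it is a linear subspace. It is $A$-invariant because $W^{ss}$ is
$F$-invariant. By \eqref{proper}, $H$ maps each leaf properly, hence
homeomorphically, onto a coset of $V$, so $\dim V=\dim E^{ss}$. The distance
bound follows from \eqref{proper} by cutting $[0,v]$ into pieces of length at
most $1$.

If $A|_V$ had an eigenvalue of modulus $\beta\ge\mu$, a vector $v\ne0$ in the
corresponding real invariant subspace would satisfy
\[
d_{ss}(G0,Gv)\le C\mu_0^n\,d_{ss}(G0,GA^{-n}v)\le C\mu_0^n(1+\beta^{-n}|v|)\to0,
\]
which is absurd.
\end{proof}

\section{A differentiable component of the conjugacy}

For $y,u\in\R^d$ define the chords
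\[
\Delta_y(u)=G(y+u)-Gy,\qquad
\Delta^n_y(u)=F^nG(y+u)-F^nGy=\Delta_{A^ny}(A^nu).
\]
They are continuous and $\Z^d$-periodic in $y$.

Let $U$ be an $A$-invariant subspace with $V\subset U\subset L^s$. Call $U$
\emph{regular} if the sets $M_y=G(y+U)$ are $C^1$ submanifolds, the tangent
space $E_y$ of $M_y$ at $Gy$ depends continuously on $y\in\R^d$, and the
orthogonal projection $\Pi_y$ onto $E_y$ satisfies
\begin{equation}\label{reg}
|\Delta_y(u)-\Pi_y\Delta_y(u)|\le C|\Delta_y(u)|^{1+\alpha}
\qquad(y\in\R^d,\ u\in U,\ |u|\le1).
\end{equation}
It suffices to check \eqref{reg} for small $u$, since otherwise $|\Delta_y(u)|$
is bounded away from zero. The spaces $E_y$ form a continuous $Df$-invariant
bundle $E$ over $\T^d$, with $E^{ss}\subset E\subset E^s$ and $\dim E=\dim U$.
By the stable manifold theorem, $L^s$ is regular.

\begin{proposition}\label{key}
Let $U\ne V$ be regular, with bundle $E$, and put
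\[
a_n=\max_x\|Df^n|_{E(x)}\|,\qquad r=\lim_{n\to\infty}a_n^{1/n}.
\]
Then $\mu<r<1$, and there is a regular $U'\subsetneq U$, with bundle $E'$, such
that
\begin{enumerate}
\item[(i)] all eigenvalues of the map $B$ induced by $A$ on $U/U'$ have modulus
$r$;
\item[(ii)] the action of $Df$ on $E/E'$ is conjugate to $B$ by a continuous
family of linear isomorphisms $E_y/E'_y\to U/U'$.
\end{enumerate}
\end{proposition}

\begin{proof}
All norms are taken with respect to $|\cdot|$. Write $T^n_y=DF^n(Gy)\Pi_y$, so
that $T_y^{m+n}=T^m_{A^ny}T^n_y$ and $a_n=\max_y\|T^n_y\|$. The limit $r$ exists
by submultiplicativity. Since $E^{ss}\subsetneq E\subset E^s$, the bundle $E$
meets $E^{ws}$ nontrivially, and so $\mu<r<1$. Choose $\rho$ and $\theta$ so
close to $r$ that
\[
\mu<\rho<r<\theta<1,\qquad\theta^{1+\alpha}<\rho,\qquad
\text{no eigenvalue of $A$ has modulus in }[\rho,r).
\]
Below, $u$ denotes a vector of $U$ with $|u|\le1$, and all estimates are uniform
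in $y$ and $u$.

\step{Step 1. A Taylor estimate.}
Abbreviate $\Delta^n=\Delta^n_y(u)$ and $\Delta=\Delta^0$. For each fixed $N$,
Taylor's formula and \eqref{reg} give
\begin{equation}\label{one}
|\Delta^N-T^N_y\Delta|\le C_N|\Delta|^{1+\alpha}.
\end{equation}
Take $N$ with $a_N<\theta^N$. Then $|\Delta^N|\le\theta^N|\Delta|$ for small
$u$. Since $A$ contracts $U$, this can be iterated, and every $u$ becomes small
after a bounded number of steps. As $F$ is Lipschitz, we obtain
\begin{equation}\label{decay}
|\Delta^n|\le C\theta^n|\Delta|\qquad(n\ge0).
\end{equation}

The sequence $a_n\rho^{-n}$ tends to infinity, so infinitely many of its terms
exceed all earlier ones. Call the corresponding $n\ge1$ \emph{record times}.
They satisfy $a_{n-j}\le\rho^{-j}a_n$ for $0\le j\le n$. Apply \eqref{reg},
\eqref{one} and \eqref{decay} to the telescoping sum
\[
\Delta^n-T^n_y\Delta=(\Delta^n-\Pi_{A^ny}\Delta^n)
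+\sum_{j=1}^nT^{n-j}_{A^jy}\big(\Delta^j-T^1_{A^{j-1}y}\Delta^{j-1}\big).
\]
Since $\theta^{1+\alpha}<\rho$, at record times this gives
\begin{equation}\label{taylor}
|\Delta^n-T^n_y\Delta|
\le C\sum_{j=1}^na_{n-j}\theta^{(1+\alpha)j}|\Delta|^{1+\alpha}
\le Ca_n|\Delta|^{1+\alpha},
\end{equation}
with $C$ independent of $n$.

\step{Step 2. A function all of whose translates are differentiable.}
Let
\[
K_y=\big\{\xi\in(\R^d)^*:\ |\xi e|\le\rho^{-j}|T^j_ye|
\text{ for all }e\in\R^d,\ j\ge0\big\}.
\]
This set is convex and symmetric. Taking $j=0$ shows that its elements satisfy
$|\xi|\le1$ and $\xi=\xi\Pi_y$. Call a continuous function $\Psi:U\to\R$
\emph{admissible} if it is invariant under translations by $V$ and there is $C$
with the following property: for all $y\in\R^d$ and $w\in U$ there is $\xi$ with
\begin{equation}\label{adm}
\xi\in CK_y,\qquad
|\Psi(w+u)-\Psi(w)-\xi\Delta_y(u)|\le C|\Delta_y(u)|^{1+\alpha}
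\quad\text{for all }u.
\end{equation}
The point is that $y$ and $w$ are independent. By \eqref{adm}, $\xi|_{E_y}$ is
the differential at $Gy$ of the function $x\mapsto\Psi(w+Hx-y)$ on $M_y$. Hence
$\xi=\xi(y,w)$ is unique. Condition \eqref{adm} is closed in $(y,w,\xi)$, and
$\xi$ is bounded, so $\xi(y,w)$ is continuous.

\emph{We claim that there is a nonconstant admissible function.} For each record
time $n$, choose $y_n\in[0,1]^d$ and a unit covector $\varphi_n$ with
$|\varphi_nT^n_{y_n}|=a_n$. For $w\in U$ put
\[
\Psi_n(w)=a_n^{-1}\varphi_n\Delta^n_{y_n}(w),\qquad
\xi_n(w)=a_n^{-1}\varphi_nT^n_{y_n+w}.
\]
Then $\Psi_n(0)=0$ and $|\xi_n(0)|=1$. With $y=y_n+w$, the record property and
\eqref{taylor} give
\begin{gather*}
|\xi_n(w)e|\le\rho^{-j}|T^j_ye|\qquad(e\in\R^d,\ 0\le j\le n),\\
|\Psi_n(w+u)-\Psi_n(w)-\xi_n(w)\Delta_y(u)|\le C|\Delta_y(u)|^{1+\alpha}.
\end{gather*}
In particular the $\Psi_n$ are uniformly equicontinuous. Pass to a subsequence
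along which $y_n\to y_*$ and $\Psi_n\to\Psi$ locally uniformly. Taking a limit
point of $\xi_n(w)$ for each $w$, we obtain \eqref{adm}, with a single constant
$C$, for all pairs of the form $(y_*+w,w)$. At $w=0$ we have $|\xi|=1$, so
$\Psi$ is not constant.

For $v\in V$, Lemma~\ref{linear} gives
\[
|\Psi_n(w+v)-\Psi_n(w)|\le C(1+|v|)\,\mu^n/a_n\to0,
\]
so $\Psi$ is $V$-invariant. Replacing $w$ by $w+v$ and using periodicity, we get
\eqref{adm} for all pairs $(y,w)$ with $y\in y_*+w+V+\Z^d$. These $y$ are dense.
As \eqref{adm} is a closed condition and $\xi$ is bounded, it can be satisfied
for every $y$. This proves the claim.

\step{Step 3. Mollification.}
Admissible functions form a vector space that contains the constants and is
invariant under translations of $U$. It is closed under two more operations.
\begin{itemize}
\item \emph{Convolution} with a smooth compactly supported probability density
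on $U$: average \eqref{adm} over $w$ with $y$ fixed, and use convexity of $K_y$.
\item \emph{Composition with $A$}: by \eqref{one}, $\Psi\circ A$ satisfies
\eqref{adm} with the covector $\xi(Ay,Aw)T^1_y$. This covector lies in $Ca_1K_y$
because $|T_y^{j+1}e|\le a_1|T_y^je|$.
\end{itemize}
Convolving the function of Step 2 with a density of small support, we get a
nonconstant admissible function in $C^\infty(U)$. Define
\[
U'=\bigcap\big\{\ker d\Psi(w):\ \Psi\in C^\infty(U)\text{ admissible},\ w\in U\big\}.
\]
Then $V\subset U'\subsetneq U$, and $U'$ is $A$-invariant by the second
operation. Let $P:U\to Q=U/U'$ be the projection, so that $PA=BP$.

Smooth admissible functions factor through $P$. By translation invariance and
the definition of $U'$, their differentials at $0$ fill out $Q^*$. Hence there
is a smooth map $\Theta:Q\to Q$, with $\Theta(q)=q+O(|q|^2)$ near $0$, such that
the coordinates of $\Theta\circ P$ are admissible. By \eqref{adm} at $w=0$,
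\[
\Theta(Pu)=\Omega_y\Delta_y(u)+O(|\Delta_y(u)|^{1+\alpha}),
\]
where the linear maps $\Omega_y=\Omega_y\Pi_y:\R^d\to Q$ are continuous and
periodic in $y$ and satisfy
\begin{equation}\label{slow}
|\Omega_ye|\le C\rho^{-j}|T^j_ye|\qquad(e\in\R^d,\ j\ge0).
\end{equation}
For small $u$ we have $|Pu|\le2|\Theta(Pu)|\le C|\Delta_y(u)|$. The quadratic
term of $\Theta$ can therefore be absorbed into the error:
\begin{equation}\label{diff}
Pu=\Omega_y\Delta_y(u)+O(|\Delta_y(u)|^{1+\alpha})\qquad\text{for small }u.
\end{equation}
Thus $x\mapsto P(Hx-y)$ is a $C^1$ map $M_y\to Q$, with differential
$\Omega_{Hx}$ at $x$. Differentiating the identity $P(HFx-Ay)=BP(Hx-y)$ gives
\begin{equation}\label{conj}
\Omega_{Ay}T^1_y=B\,\Omega_y.
\end{equation}

\step{Step 4. This map is a submersion.}
For $\ell\in Q^*$ put $\|\ell\|_*=\max_y|\ell\Omega_y|$. This is a norm: if it
vanishes, then $\ell PH$ is constant on the connected manifold $M_0$, so
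$\ell=0$. By \eqref{conj},
\[
\|\ell B^j\|_*\le a_j\|\ell\|_*.
\]
Also $B^{-j}\Omega_{A^jy}T^j_y=\Omega_y$, and $T^j_y$ maps onto $E_{A^jy}$. So
\eqref{slow} gives
\[
\|\ell B^{-j}\|_*\le C\rho^{-j}|\ell|.
\]
All norms on $Q^*$ are equivalent, so the eigenvalues of $B$ have moduli in
$[\rho,r]$. By the choice of $\rho$, this proves (i).

Suppose that $\ell\Omega_y=0$ for a single $y$. By \eqref{conj},
$\ell B^{-n}\Omega_{A^ny}=0$ for all $n\ge0$. For small $u$, \eqref{diff} and
\eqref{decay} then give
\[
|\ell Pu|=|\ell B^{-n}PA^nu|\le Cr^{-n}|\Delta^n_y(u)|^{1+\alpha}
\le C(\theta^{1+\alpha}/r)^n\to0.
\]
Hence $\ell=0$. So $\Omega_y:E_y\to Q$ is onto for every $y$.

By the implicit function theorem, the level sets $G(y+U')$ are $C^1$
submanifolds. Their tangent spaces $E'_y=E_y\cap\ker\Omega_y$ vary continuously.
For small $u\in U'$, \eqref{diff} gives
$|\Omega_y\Pi_y\Delta_y(u)|\le C|\Delta_y(u)|^{1+\alpha}$. By compactness the
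maps $\Omega_y|_{E_y}$ have uniformly bounded right inverses, so
$\Pi_y\Delta_y(u)$ is within $C|\Delta_y(u)|^{1+\alpha}$ of $E'_y$. Together
with \eqref{reg} for $U$, this shows that $U'$ is regular. Finally, (ii) is
\eqref{conj}.
\end{proof}

\section{Proof of Theorem~\ref{main}}

Apply Proposition~\ref{key} repeatedly, starting from $L^s$. We obtain invariant
flags
\[
L^s=U_0\supsetneq\dots\supsetneq U_m=V,\qquad
E^s=E^{(0)}\supsetneq\dots\supsetneq E^{(m)}=E^{ss}.
\]
The action of $Df$ on $E^{(j)}/E^{(j+1)}$ is continuously conjugate to that of
$A$ on $U_j/U_{j+1}$, which is $r_j$ times an isometry. Here $r_j$ is the
maximal growth rate on $E^{(j)}$, so $r_0\ge\dots\ge r_{m-1}>\mu$.

Thus all eigenvalues of $A$ on $L^s/V$ have modulus greater than $\mu$. Together
with Lemma~\ref{linear}, this proves (a), with $L^{ss}=V$ and $L^{ws}$ its
invariant complement in $L^s$. The distinct values of the $r_j$ are
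$\beta_1,\dots,\beta_k$.

Intersect the bundles $E^{(j)}$ with $E^{ws}$, and merge consecutive steps with
equal $r_j$. This gives a continuous invariant flag
$0=N_0\subset N_1\subset\dots\subset N_k=E^{ws}$ with
$\dim N_i/N_{i-1}=\dim L^{ws}_i$. On $N_i/N_{i-1}$ the action of $Df/\beta_i$ is
block triangular. It has at most $d$ diagonal blocks, which are isometries for
suitable continuous norms, and its off-diagonal blocks are bounded. The same
holds for its inverse. Multiplying block triangular matrices gives, for $n\ge1$,
\begin{equation}\label{growth}
\|Df^{\pm n}|_{N_i/N_{i-1}}\|\le Cn^d\beta_i^{\pm n},
\qquad\text{and likewise}\qquad \|Df^n|_{N_i}\|\le Cn^d\beta_i^n.
\end{equation}

It remains to split the flag. Put $E^{ws}_1=N_1$. For $i\ge2$, let $N^\perp$ be
the orthogonal complement of $N_{i-1}$ in $N_i$, and write $Df$ on
$N_{i-1}\oplus N^\perp$ as
$\left(\begin{smallmatrix}X&Y\\0&Z\end{smallmatrix}\right)$. The graph of a
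continuous bundle map $S:N^\perp\to N_{i-1}$ is invariant exactly when
\[
S_{fx}=X_xS_xZ_x^{-1}+Y_xZ_x^{-1}.
\]
By \eqref{growth}, the $n$th power of the linear part of this fixed point
equation has norm at most $Cn^{2d}(\beta_{i-1}/\beta_i)^n$. These norms are
summable, so the equation has a continuous solution. Its graph $E^{ws}_i$ is an
invariant complement of $N_{i-1}$ in $N_i$. The projection
$E^{ws}_i\to N_i/N_{i-1}$ is a continuous isomorphism that intertwines the
actions of $Df$. So \eqref{growth} gives the bounds in (b). \qed

\section{A complement: dynamical coherence}

The proof above never uses a weak stable foliation. For completeness we show
that, in our setting, the remaining conclusion of \cite[Theorem 1.1]{GoS}
follows from it.

\begin{corollary}
Under the hypotheses of Theorem~\ref{main}, the sets $G(y+L^{ws})$ are $C^1$
submanifolds tangent to $E^{ws}$. Thus $E^{ws}$ is tangent to an invariant
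foliation, and the conjugacy takes the strong stable, weak stable and unstable
foliations of $f$ to those of $A$.
\end{corollary}

\begin{proof}
For $u\in L^{ws}\setminus\{0\}$, let $s$ and $c$ be the components of the chord
$\Delta_y(u)$ in $E^{ss}(Gy)$ and $E^{ws}(Gy)$, measured in the metric of
\eqref{ph}. The unstable component is $o(|\Delta_y(u)|)$ as $u\to0$. We claim
that $\|s\|=o(\|c\|)$, uniformly in $y$.

If not, there is $\kappa>0$ such that arbitrarily short chords satisfy
$\|c\|\le\kappa\|s\|$. By \eqref{ph} and Taylor's formula, there is
$\varepsilon>0$ such that, as long as $|u|\le\varepsilon$, applying $F^{-1}$ to
the endpoints preserves this inequality and multiplies $\|s\|$ by at least
$\mu^{-1}$. Iterate these chords backward until $|u|$ first exceeds
$\varepsilon$, and take a limit modulo $\Z^d$. We obtain $y$ and
$u\in L^{ws}\setminus\{0\}$ with $|\Delta^n_y(u)|=O(\mu^n)$. Then
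$G(y+u)\in W^{ss}(Gy)$, so $u\in L^{ss}$, a contradiction.

By the claim, orthogonal projection to $E^{ws}(Gy)$ is bi-Lipschitz on a
neighborhood of $Gy$ in the topological manifold $G(y+L^{ws})$. Its image is
open by invariance of domain, since $\dim L^{ws}=\dim E^{ws}$. So the manifold
is locally a Lipschitz graph. By the claim again, the graph is differentiable
everywhere and tangent to the continuous bundle $E^{ws}$. Hence it is $C^1$.
\end{proof}

\end{document}
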